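\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\Lip}{\mathop{\rm Lip}}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{On the exponents of uniqueness and renormalization for linear transport equations with solenoidal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

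\begin{document}

\maketitle
\begin{abstract}
For the transport equation with a solenoidal field $a(x)$ we give criteria for the uniqueness and the renormalization of solutions in $L^p_{loc}$, $1\le p\le\infty$. The case $p=2$ is Panov's criterion of essential skew-adjointness. We then determine completely, in dimensions $n\ge3$, how the uniqueness can depend on the exponent $p$, on the direction of time, and on the sign of the solutions. Apart from monotonicity in $p$ there are two constraints. Every pattern that obeys them, endpoints included, is realized by a compactly supported field with any prescribed non-Osgood modulus of continuity.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq}
u_t+\div_x(a(x)u)=0,\qquad u(0,x)=u_0(x),
\end{equation}
in the half-space $\Pi=(0,+\infty)\times\R^n$. We assume that $\div a=0$ in $\D'(\R^n)$ and that, for some $q\in[1,\infty]$ and $N,R_0>0$,
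\begin{equation}\label{hyp}
a\in L^q_{loc}(\R^n,\R^n),\qquad |a(x)|\le N|x|\ \mbox{ for } |x|\ge R_0 .
\end{equation}
This covers bounded fields ($q=\infty$), which are our main interest, and compactly supported fields in $L^q$. We write $p'$ for the exponent conjugate to $p$, $V_R$ for the ball $|x|<R$, and $E$ for the identity operator.

\begin{definition}\label{def1}
Let $u_0\in L^1_{loc}(\R^n)$. A \textit{generalized solution} (g.s.) of (\ref{eq}) is a function $u$ such that $u,au\in L^1_{loc}(\bar\Pi)$ and
\begin{equation}\label{weak}
\int_\Pi u\,[f_t+a\cdot\nabla_xf]\,dtdx+\int_{\R^n}u_0(x)f(0,x)\,dx=0\qquad\forall f\in C_0^1(\bar\Pi).
\end{equation}
It is \textit{renormalized} if $g(u)$ is a g.s. with data $g(u_0)$ whenever $g\in C(\R)$ and the functions $g(u_0)$, $g(u)$, $ag(u)$ are locally integrable.
\end{definition}

Bounded g.s. are unique and renormalized for Sobolev and $BV$ fields \cite{DiL,Amb}, but not for all bounded fields \cite{Aiz,Dep}. A criterion can be given in terms of the operator
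$$
A_0\varphi=a\cdot\nabla\varphi,\qquad \varphi\in C_0^1(\R^n).
$$
Panov \cite[Theorem~1.1]{Pa} proved for bounded $a$ that all g.s. in $L^2_{loc}$ are renormalized if and only if $A_0$ is essentially skew-adjoint in $L^2(\R^n)$, and connected this with uniqueness. A related criterion is due to Bouchut and Crippa \cite{BoCr}. Gusev, Korobkov, Panov and Zamana \cite{GKPZ} extended the equivalence to compactly supported fields in $L^2$. They also showed by an example in $\R^3$ that the uniqueness in \cite[Theorem~1.1(ii)]{Pa} has to be required in both directions of time.

The exponent $2$ plays no role in Definition~\ref{def1}, and it is known since \cite{MS} that the integrability of solutions can affect their uniqueness. For Sobolev classes of time-dependent fields the sharp range of exponents was found in \cite{BCDL,BCK,CS}. We ask instead which sets of exponents can belong to a single field.

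\begin{definition}\label{def2}
Consider the exponents $p\in[q',\infty]$ and the g.s. $u\in L^p_{loc}(\bar\Pi)$ with data $u_0\in L^p_{loc}(\R^n)$. We write

$p\in\cU_+(a)$ if for each $u_0$ there is at most one such g.s.;

$p\in\cP_+(a)$ if for each $u_0$ there is at most one such nonnegative g.s.;

$p\in\cR(a)$ if every such g.s. is renormalized.

\noindent The sets $\cU_-(a)=\cU_+(-a)$ and $\cP_-(a)=\cP_+(-a)$ describe the backward problem.
\end{definition}

Since the classes $L^p_{loc}$ are nested, each of these sets is a \textit{ray}, by which we mean a set of the form $[p_0,\infty]$ or $(p_0,\infty]$, $1\le p_0\le\infty$. In particular, $\emptyset$ and $\{\infty\}$ are rays. We first extend the criterion to all exponents.

\begin{theorem}\label{crit}
Let $q'\le p\le\infty$.

(i) $p\in\cU_\pm$ if and only if the range of $E\mp A_0$ is dense in $L^{p'}(\R^n)$ (weakly-$*$ dense if $p=1$).

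(ii) The following conditions are equivalent: (a) $p\in\cR$; (b) $p\in\cU_+\cap\cU_-$; (c) $p\in\cU_+$ and $\infty\in\cU_-$.
\end{theorem}

For $p=2$ the density of both ranges is the essential skew-adjointness of $A_0$, so that we recover the criteria of \cite{Pa,GKPZ}. The main result is the following classification.

\begin{theorem}\label{main}
(i) For every solenoidal field satisfying (\ref{hyp}),
\begin{itemize}
\item[(C1)] $\cU_\pm\subset\cP_\pm$, and $\cP_\pm$ is empty whenever $\cU_\pm$ is empty;
\item[(C2)] if $\cU_+$ and $\cU_-$ are both nonempty, then $\cU_+=\cU_-$ and $\cP_+=\cP_-$.
\end{itemize}

(ii) Conversely, let $n\ge3$, and let $\omega$ be a continuous concave nondecreasing function on $[0,+\infty)$ with $\omega(0)=0$ and
\begin{equation}\label{nonosg}
\int_0^1\frac{dr}{\omega(r)}<\infty .
\end{equation}
Then any four rays $\cU_\pm,\cP_\pm\subset[1,\infty]$ satisfying (C1), (C2) are the sets of Definition~\ref{def2} for some compactly supported solenoidal field $a$ on $\R^n$ with $|a(x)-a(x')|\le\omega(|x-x'|)$. If $\cP_+=\cP_-=[1,\infty]$, the field can be chosen so that exactly one integral curve passes through each point.
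\end{theorem}

In particular, $\cR(a)$ can be any ray. Taking $\omega(r)=r\ln^2r$ for small $r$, we see what skew-adjointness does and does not control.

\begin{corollary}\label{cor}
For $n\ge3$, each of the following occurs for a compactly supported solenoidal field which is H\"older continuous with every exponent less than $1$.

(i) $A_0$ is essentially skew-adjoint, but for every $p<2$ even nonnegative g.s. in $L^p_{loc}$ are not unique.

(ii) The integral curves are unique and all g.s. in $L^p_{loc}$, $p>2$, are renormalized, but $A_0$ is not essentially skew-adjoint.

(iii) The integral curves are unique, but for every $p<\infty$ the g.s. in $L^p_{loc}$ are not unique.
\end{corollary}

\begin{remark}\label{rem1}
Neither assumption of Theorem~\ref{main}(ii) can be dropped. If (\ref{nonosg}) fails, then by the theorem of Ambrosio and Bernard \cite{AB} every solution bounded in $L^1$ on finite time intervals is transported by the flow. Applying this to the solutions $e^{t}w$ in the proof of Proposition~\ref{pro2}, for the fields $\pm a$, we get $\cU_\pm=[1,\infty]$. In the plane, forward and backward uniqueness are equivalent for compactly supported fields \cite[Theorem~5.4]{GKPZ}. We do not treat the planar case, for which see also \cite{ABC}.
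\end{remark}

Non-uniqueness for time-dependent solenoidal fields with an arbitrary modulus (\ref{nonosg}) was obtained by Colombo and Kumar \cite{CK} for integrable solutions, and by Liss, Luan and Tan \cite{LLT} for bounded ones. Bonicatto and Gusev \cite{BG} found a discontinuous field with unique integral curves and non-unique signed measure solutions. In Theorem~\ref{main}(ii) one has, in addition, to prove uniqueness for the same field on the exact complement of the range of non-uniqueness. Our construction borrows the thin channels of \cite{MS}, the concentration in time of \cite{CL}, and the idea of a recursively defined field from \cite{BCK,CK}. To reach the modulus $\omega$ we use a version of the ``Peano snake'' of Alberti, Crippa and Mazzucato \cite{ACM}.

\section{The criteria in $L^p$}\label{sec2}

As in \cite{Pa}, we start from the mollified fields $a_\nu$, $\nu\in\N$. They are smooth and solenoidal, converge to $a$ in $L^1_{loc}$, and satisfy the growth bound (\ref{hyp}) after $N,R_0$ are enlarged. Their flows are complete and preserve the measure. Let $T_t^\nu$, $t\in\R$, be the corresponding solution operators. By Gronwall's lemma,
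\begin{equation}\label{loc}
\|T_t^\nu u\|_{L^p(V_R)}\le\|u\|_{L^p(V_{R\exp(N|t|)})},\qquad R\ge R_0,\quad 1\le p\le\infty .
\end{equation}

\begin{proposition}\label{pro1}
Along a subsequence, $T_t^\nu u\rightharpoonup T_tu$ weakly in $L^1_{loc}(\R^n)$ for all $t\in\R$ and $u\in L^1_{loc}$. The operators $T_t$ are linear and positive, $T_t1=1$, and they satisfy (\ref{loc}). For $u_0\in L^{q'}_{loc}$ the functions $T_{\pm t}u_0$ are g.s. for the fields $\pm a$ with data $u_0$.
\end{proposition}

\begin{proof}
For $u,\varphi\in C_0^1$ the derivative of $t\mapsto\int\varphi\, T^\nu_tu\,dx$ is bounded by $\|u\|_\infty\|a_\nu\cdot\nabla\varphi\|_1$. The operators $T_t^\nu$ are unitary in $L^2$, so the Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence converging in the weak operator topology of $L^2$, locally uniformly in $t$. Estimate (\ref{loc}) with $p=1$ extends the convergence to $u\in L^1_{loc}$, and the listed properties of the operators pass to the limit. For $u_0\in L^\infty_{loc}$ we may pass to the limit in (\ref{weak}). If $q'<\infty$, we approximate $u_0$ in $L^{q'}_{loc}$ by bounded functions and use (\ref{loc}).
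\end{proof}

\begin{proposition}\label{pro2}
Let $q'\le p\le\infty$ and $\lambda>0$. Then $p\in\cU_+$ if and only if the space
$$
Z_\lambda=\{\,w\in L^p(\R^n)\ |\ \lambda w+\div(aw)=0 \mbox{ in } \D'(\R^n)\,\}
$$
is trivial.
\end{proposition}

\begin{proof}
If $0\ne w\in Z_\lambda$, then $e^{\lambda t}w$ and $T_tw$ are g.s. with the same data. They differ because $\|T_tw\|_p\le\|w\|_p$.

Now let $Z_\lambda=\{0\}$. For $f\in L^p$ the function $S_\lambda f=\int_0^\infty e^{-\lambda t}T_tf\,dt$ satisfies
\begin{equation}\label{res}
\lambda S_\lambda f+\div(aS_\lambda f)=f,\qquad \|S_\lambda f\|_p\le\|f\|_p/\lambda .
\end{equation}
If $w\in Z_\mu$, then $w-(\lambda-\mu)S_\lambda w\in Z_\lambda$, so that $\|w\|_p\le|1-\mu/\lambda|\,\|w\|_p$. Thus $Z_\mu=\{0\}$ for $0<\mu<2\lambda$ and, by iteration, for all $\mu>0$.

Let $u\in L^p_{loc}(\bar\Pi)$ be a g.s. with zero data. Fix $T>0$, $R\ge R_0$, and a cut-off function $\chi=\chi_1(t)\chi_2(x)\in C_0^1(\bar\Pi)$ with $\chi_1=1$ on $[0,T]$ and $\chi_2=1$ on $V_{R\exp(NT)}$. By (\ref{hyp}) the function $a\cdot\nabla\chi$ is bounded. Hence $f=u(\chi_t+a\cdot\nabla\chi)$ is a compactly supported element of $L^p(\Pi)$. The function
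$$
z(t)=(\chi u)(t)-\int_0^tT_{t-s}f(s)\,ds
$$
is a g.s. with zero data, and $\int_0^\infty e^{-\mu t}\|z(t)\|_pdt<\infty$ for $\mu>0$. Its Laplace transform at $\mu$ belongs to $Z_\mu$. Therefore $z=0$. By (\ref{loc}) the integral term vanishes on $[0,T]\times V_R$, and so does $u$. Since $T,R$ are arbitrary, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
The space $Z_1$ is the annihilator of the range of $E-A_0$. So (i) follows from Proposition~\ref{pro2}, applied to $\pm a$, and the Hahn--Banach theorem. We turn to (ii).

(a)$\Rightarrow$(b). Take a smooth $\psi>0$ equal to $1$ on $V_{R_0}$ and to $|x|^{-n-1}$ for large $|x|$. By (\ref{hyp}), $|a\cdot\nabla\psi|\le C\psi$. Let $\lambda>C$, $w\in L^p$, and $\pm\lambda w+\div(aw)=0$. Renormalizing the g.s. $e^{\pm\lambda t}w$, we find that $|w|$ satisfies the same equation as $w$. We test it with $\psi(x)\chi(x/R)$, where $\chi\in C_0^1$ equals $1$ near the origin, and let $R\to\infty$. Since $w\psi\in L^1$ and $a\cdot\nabla[\chi(x/R)]$ is uniformly bounded, we obtain
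$$
\lambda\int|w|\psi\,dx\le C\int|w|\psi\,dx .
$$
Hence $w=0$, and (b) follows from Proposition~\ref{pro2}.

The implication (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). The generators of the contraction semigroups $T^\nu_t$ in $L^1(\R^n)$ converge to $-A_0$ on the dense subspace $C_0^1$. Since $\infty\in\cU_-$, the range of $E+A_0$ is dense in $L^1$ by (i). These are the assumptions of the Trotter--Kato theorem \cite[Ch.~3, Theorem~4.5]{Pazy}, which gives strong convergence of the semigroups. Together with (\ref{loc}) this shows that
\begin{equation}\label{strong}
\infty\in\cU_-\quad\Longrightarrow\quad T^\nu_tu_0\to T_tu_0\ \mbox{ in } L^1_{loc}\quad\forall t\ge0,\ u_0\in L^1_{loc}.
\end{equation}
For bounded continuous $g$ the identity $g(T^\nu_tu_0)=T^\nu_tg(u_0)$ now yields $g(T_tu_0)=T_tg(u_0)$, and this is a g.s. with data $g(u_0)$. For general $g$ we truncate and use dominated convergence in (\ref{weak}). Thus $T_tu_0$ is renormalized for $u_0\in L^p_{loc}$. Since $p\in\cU_+$, there are no other g.s. in $L^p_{loc}$.
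\end{proof}

\begin{remark}
The density criterion of \cite{BoCr} and \cite[Remark~1.1]{Pa} takes the following form. Let $a$ be bounded, $p<\infty$, and let $X_p=\{u\in L^p\ |\ \div(au)\in L^p\}$ carry the graph norm. Then $C_0^1$ is dense in $X_p$ if and only if $p,p'\in\cR$. Indeed, by (\ref{res}) the maps $u\mapsto u\pm\div(au)$ take $X_p$ onto $L^p$. If $p,p'\in\cR$, they are isomorphisms and the image of $C_0^1$ is dense. Conversely, if $C_0^1$ is dense, then so are its images, and the inequality $\|\varphi\|_p\le\|\varphi\pm A_0\varphi\|_p$ shows that both maps are injective. By Theorem~\ref{main}, for $p>2$ and $n\ge3$ this density is strictly stronger than renormalization in $L^p_{loc}$.
\end{remark}

\section{Main result: the necessity}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
The inclusions $\cU_\pm\subset\cP_\pm$ are clear. If $\cU_+=\emptyset$, Proposition~\ref{pro2} gives $w$ with $\|w\|_\infty=1$ and $w+\div(aw)=0$. Put $u(t)=e+e^tw$ for $t\le1$ and $u(t)=T_{t-1}u(1)$ for $t>1$. This is a bounded nonnegative g.s., different from the nonnegative g.s. $T_tu(0)=e+T_tw$. Hence $\cP_+=\emptyset$. The same applies to $-a$, and (C1) follows.

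Let $\cU_+$ and $\cU_-$ be nonempty, so that both contain $\infty$. The implication (c)$\Rightarrow$(b) of Theorem~\ref{crit}, applied to $\pm a$, gives $\cU_+=\cU_-$. By (\ref{strong}), again for $\pm a$, the operators $T^\nu_t$ converge strongly for all real $t$. Hence $T_t$ is a group on $L^1_{loc}$. Let $p\in\cP_+$, and let $v\in L^p_{loc}(\bar\Pi)$ be a nonnegative g.s. for $-a$ with data $v_0\in L^p_{loc}$. Then $v_0\ge0$, and for a.e. $s>0$ the function
$$
u(t)=v(s-t)\ \mbox{ for } t<s,\qquad u(t)=T_{t-s}v_0\ \mbox{ for } t\ge s
$$
is a nonnegative g.s. for $a$ with data $v(s)\in L^p_{loc}$. Therefore $T_tv(s)=T_{t-s}v_0$ for a.e. $t>s$, that is, $v(s)=T_{-s}v_0$. Thus $\cP_+\subset\cP_-$. The opposite inclusion follows by symmetry.
\end{proof}

\section{Folding of a strip}\label{sec4}

From now on $\omega$ satisfies the assumptions of Theorem~\ref{main}(ii). Replacing it by $\min(\omega,1)$, we assume $\omega\le1$. Put $\Omega(r)=\int_0^rd\rho/\omega(\rho)$. By the monotonicity of $\omega$,
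\begin{equation}\label{sum}
\sum_{j\ge0}\frac{5^{-j}R}{\omega(5^{-j}R)}\le\frac54\,\Omega(R)\mathop{\to}_{R\to0}0 .
\end{equation}
In this section and the next one we work with planar fields $b(s,y)$, $y\in\R^2$, depending on a time $s$. We are going to show that certain maps with arbitrarily large Lipschitz constants can be produced in a short time by fields with modulus $\omega$.

A \textit{motion of size $\rho$ with constant $C\ge1$} is a smooth field $c(s,y)$ with compact support in $(0,1)\times\R^2$ such that
$$
\div_yc=0,\qquad |c|+|c_s|\le C\rho,\qquad|\nabla_yc|\le C .
$$
Its \textit{result} is its flow map from time $0$ to time $1$. The inverse map is the result of the motion $-c(1-s,y)$. A dilation of the plane by $R$ multiplies the size by $R$ and keeps the constant. A field is called \textit{admissible} if it is a finite or countable sum
$$
b(s,y)=\sum_j\theta_j^{-1}c_j\bigl((s-s_j)/\theta_j,\,y\bigr),
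$$
where $c_j$ is a motion of size $\rho_j$ with constant $C_j$, the intervals $(s_j,s_j+\theta_j)$ are disjoint, and $\theta_j\ge C_j\rho_j/\omega(\rho_j)$.

\begin{lemma}\label{lem1}
An admissible field satisfies $|b|\le1$ and $|b(z)-b(z')|\le4\omega(|z-z'|)$ for all $z,z'\in\R\times\R^2$.
\end{lemma}

\begin{proof}
The $j$th term is bounded by $\omega(\rho_j)$, and its gradient in $(s,y)$ is bounded by $2\omega(\rho_j)/\rho_j$. So its increment is at most $2\omega(\rho_j)\min(1,|z-z'|/\rho_j)\le2\omega(|z-z'|)$, by concavity. At most one term is nonzero at each of the points $z,z'$.
\end{proof}

The next lemma is the form of the Peano snake of \cite{ACM} that we need. In its proof we use two classical facts. By Moser's theorem \cite{Mo}, if two area forms on a connected open set differ by a compactly supported form with zero integral, then a compactly supported diffeomorphism carries one to the other. By Smale's theorem \cite{Sm} combined with Moser's, an area-preserving diffeomorphism of an open square with compact support is the result of a motion supported in this square.

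\begin{lemma}\label{lem2}
Let $Q=[0,1]\times[-\frac12,\frac12]$. There exist $\varepsilon>0$, $C_0\ge1$ and three smooth area-preserving embeddings $\pi_\sigma:[0,1]\times[-\varepsilon,\varepsilon]\to Q$ with the following property. For each $n_0\in\N$ there are motions $c_m$, $m\ge0$, of sizes $5^{-m}$ with constant $C_0$, supported in $y\in(-1,n_0+1)\times(-\frac12,\frac12)$, such that the composition $\Psi_m$ of the results of $c_0,\dots,c_{m-1}$ satisfies
\begin{equation}\label{snake}
\Psi_m\bigl(25^{-m}(l+\xi),\eta\bigr)=R_{m,l}\,\pi_{\sigma(m,l)}(\xi,\eta),\qquad 0\le\xi\le1,\ |\eta|\le\varepsilon,
\end{equation}
for $l=0,\dots,25^mn_0-1$. Here $R_{m,l}$ are similarities with ratio $5^{-m}$.
\end{lemma}

\begin{proof}
Call the left side of $Q$ its entrance, and let $\sigma$ denote the choice of one of the other three sides as the exit. Take a smooth embedded regular arc $\gamma_\sigma:[0,1]\to Q$ which joins the midpoints of the entrance and the exit through the interior of $Q$, is a unit speed segment normal to the boundary near each end, and cuts $Q$ into two parts of equal area. If the exit is the right side, take $\gamma_\sigma(\xi)=(\xi,0)$. Let ${\bf n}$ be the left unit normal and $\varkappa$ the curvature of the arc. Put
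$$
\pi_\sigma(\xi,\eta)=\gamma_\sigma(\xi)+\alpha\,{\bf n}(\xi),
$$
where $\alpha$ is the small root of $|\gamma_\sigma'|(\alpha-\varkappa\alpha^2/2)=\eta$. For small $\varepsilon<1/40$ this is an embedding into $Q$ with Jacobian $1$, and it is a rigid motion near $\xi=0$ and near $\xi=1$.

Divide $Q$ into $25$ equal squares. For the exits on the right and on the top, number them as follows:
$$
\begin{array}{|ccccc|}\hline
3&4&15&16&17\\ 2&5&14&19&18\\ 1&6&13&20&25\\ 8&7&12&21&24\\ 9&10&11&22&23\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|ccccc|}\hline
3&4&25&24&23\\ 2&5&18&19&22\\ 1&6&17&20&21\\ 8&7&16&15&14\\ 9&10&11&12&13\\ \hline
\end{array}
$$
For the exit at the bottom, reflect the second table. We get a path from the entrance of $Q$ to its exit, which assigns an entrance and an exit to each small square. Let $R_l$ be the orientation-preserving similarity taking $Q$ to the square number $l+1$ and entrance to entrance, and let $\sigma_l$ describe the exit of this square. Put
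$$
\pi'_\sigma(\xi,\eta)=R_l\pi_{\sigma_l}(25\xi-l,\eta)\quad\mbox{ for } l\le25\xi\le l+1 .
$$
Adjacent pieces are given by the same affine map near their junction, so $\pi'_\sigma$ is a smooth embedding with Jacobian $1$. Its central arc $\eta=0$ bisects each small square, and hence bisects $Q$. Near $\xi=0$ we have $\pi'_\sigma=(5\xi,\eta/5)$, and the analogous formula holds near the exit.

Consider the time-one map of the Hamiltonian $(\ln5)\,y_1y_2\,\chi_0(|y|)$, where $\chi_0$ is smooth, equals $1$ on $[0,1/8]$ and is supported in $[0,1/4)$. We choose the direction of the flow so that this map is $(5y_1,y_2/5)$ for $|y|\le1/40$. It preserves each coordinate quadrant. Place copies of it at the midpoints of the entrance and the exit of $Q$, with the $y_1$-axis normal to the side, and let $\Theta_\sigma$ be their composition. Then $\Theta_\sigma Q=Q$. The embedding $\Theta_\sigma\pi_\sigma$ coincides with $\pi'_\sigma$ near $\xi=0,1$, and its central arc also bisects $Q$.

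By the isotopy theorem for arcs in a disc and the uniqueness of tubular neighborhoods, there is a diffeomorphism $h_\sigma$ of $Q$, equal to the identity near $\partial Q$, such that
\begin{equation}\label{refine}
h_\sigma\Theta_\sigma\pi_\sigma=\pi'_\sigma
\end{equation}
near $[0,1]\times\{0\}$. It preserves the area form near $\partial Q$ and near the central arc of $\Theta_\sigma\pi_\sigma$. It also preserves the total area $1/2$ of each side of this arc. Applying Moser's theorem on each side, we may assume that $h_\sigma$ preserves area. Then it is the result of a motion supported inside $Q$. We decrease $\varepsilon$, once and for all, so that (\ref{refine}) holds for $|\eta|\le\varepsilon$.

We now argue by induction. At step $m$ the squares $R_{m,l}Q$ tile the rectangle $[0,n_0]\times[-\frac12,\frac12]$, the exit of each square is the entrance of the next one, and the first entrance and the last exit lie on the vertical sides of the rectangle. For $m=0$ these are translates of $Q$, and $\Psi_0$ is the identity. During the first half of its time, $c_m$ performs the above Hamiltonian map, rescaled by $5^{-m}$, at the midpoints of all entrances and exits. During the second half it performs $R_{m,l}h_{\sigma(m,l)}R_{m,l}^{-1}$ in each square. In each half we use rescaled copies of finitely many fixed fields with disjoint supports. So $c_m$ has size $5^{-m}$, with a constant independent of $m$ and $n_0$. Finally, (\ref{refine}) turns (\ref{snake}) into the same identity for $m+1$.
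\end{proof}

Fix a power $K$ of $25$ with $K\ge4/\varepsilon$. It will be treated as an absolute constant.

\begin{proposition}\label{pro3}
Let $H=\sum_{i\in\Z}H_i$ be a finite sum of functions $H_i(\xi,\eta)\in C_0^\infty(\R\times(i-3,i+3))$ with disjoint supports, whose first and second derivatives are bounded by $\Gamma\ge1$. Let $g$ be the time-one map of the field $(-H_\eta,H_\xi)$. Let $\Lambda(\xi,\eta)=(r'\xi,r\eta)$, where $r'\le r\le1/(10K)$ and $r/r'$ is a power of $25$, and assume that $\Lambda(\supp H)\subset(-2,2)^2$.

Then, for any open interval $J$ of length at least $C_1\Gamma\,\Omega(Kr)$, each of the maps $\Lambda g^{\pm1}\Lambda^{-1}$ is the flow map over $J$ of a smooth admissible field compactly supported in $J\times(-3,3)^2$. Here $C_1$ is an absolute constant. In particular, the required time does not depend on $r'$.
\end{proposition}

\begin{proof}
Put $R=Kr$ and $25^m=R/r'$. The map $g$ is the product of the commuting time-one maps $g_i$ of the nonzero $H_i$. Fix $i$ and introduce the coordinates $\tilde y$ by $y=(-2,ri)+R\tilde y$. In these coordinates $\Lambda(\supp H_i)$ lies in $(0,n_0)\times(-\varepsilon,\varepsilon)$, where $n_0=\lceil4/R\rceil$. If $y=\Lambda(\xi,\eta)$, then
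$$
(\xi',\eta'):=(25^m\tilde y_1,\tilde y_2)=\bigl(\xi+2/r',\ (\eta-i)/K\bigr).
$$
Hence in the variables $(\xi',\eta')$ the map $g_i$ is generated by a solenoidal field $Y$ with $\|Y\|_{C^1}\le C\Gamma$.

By (\ref{snake}), the map $\iota(\xi',\eta')=\Psi_m(25^{-m}\xi',\eta')$ satisfies
$$
|D\iota|+|D^2\iota|\le C5^{-m},\qquad|(D\iota)^{-1}|\le C5^m
$$
on the support of $Y$, and its Jacobian is constant. So the field $(D\iota\,Y)\circ\iota^{-1}$ is solenoidal, is bounded by $C\Gamma5^{-m}$, and has gradient bounded by $C\Gamma$. Multiplied by a fixed function of $s$ in $C_0^\infty(0,1)$ with integral $1$, it becomes a motion of size $5^{-m}$ with constant $C\Gamma$. Perform $c_0,\dots,c_{m-1}$, then this motion, and then the inverses of $c_{m-1},\dots,c_0$. Written in the coordinates $y$, the total result is $\Lambda g_i\Lambda^{-1}$. The motions have sizes $5^{-j}R$, $0\le j\le m$, and each size occurs at most twice.

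These motions are supported in the part of $(-3,3)^2$ where $|y_2-ri|<R/2$. So all indices $i$ in one residue class modulo $K$ can be treated simultaneously. We treat the $K$ classes one after another. By (\ref{sum}), admissibility requires a total time of at most $C_1\Gamma\Omega(R)$. For $g^{-1}$ we replace $H$ by $-H$.
\end{proof}

\section{Planar fields with a prescribed threshold}\label{sec5}

Let $b$ be an admissible field vanishing outside $[0,1]\times[-3,3]^2$. By a \textit{solution} of
\begin{equation}\label{planar}
v_s+\div_y(bv)=0
\end{equation}
we mean a function $v\in L^1((-1,5)\times\R^2)$ which vanishes for $y\notin[-3,3]^2$ and satisfies (\ref{planar}) in the sense of distributions. We use the representative for which $s\mapsto v(s)$ is continuous in $\D'(\R^2)$. It has a constant value $v_-$ for $s\le0$ and a constant value $v_+$ for $s\ge1$. On any time interval where $b$ is smooth, $v$ is transported by the flow.

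\begin{theorem}\label{th5}
Let $I$ be a ray other than $\emptyset$ and $[1,\infty]$. There are two fields $b$ as above, referred to as cases A and B, with the following properties.

(i) If $p\in I$, then every solution $v\in L^p$ satisfies $\|v(s)\|_1=\|v_-\|_1$ for a.e. $s$.

(ii) There are two solutions, belonging to $L^p$ for all $p\notin I$, with the same bounded $v_-$ and different bounded $v_+$. In case A they are nonnegative.

(iii) In case B exactly one solution of $\dot y=b(s,y)$ passes through each point $(s,y)$.
\end{theorem}

The field will be made of maps $G_k$ which shift narrow strips along themselves, horizontally for odd $k$ and vertically for even $k$. A non-standard solution rearranges mass on the $k$th scale by first loading it into the strips of $G_k$. The loading is itself a rearrangement on the next scale, and is done in the same way by $G_{k+1}$. In case A the strips have small area. In case B the shifts are very short, so that large masses of both signs are needed. In both cases the density has to be large while $G_k$ acts, and the duration of this action sets the threshold.

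\subsection{The parameters}

Choose a nonincreasing sequence $\delta_k\in(0,1/2]$ and numbers $p_k\ge1+\delta_k$ such that, for each fixed $p$ and all large $k$,
\begin{equation}\label{pk}
p\ge p_k+\delta_k\ \mbox{ if } p\in I,\qquad p\le p_k-\delta_k\ \mbox{ if } p\notin I .
\end{equation}
For $I=(p_0,\infty]$ take $p_k=p_0+\delta_k$, and for $I=[p_0,\infty]$ with $p_0<\infty$ take $p_k=p_0-\delta_k$, in both cases with small $\delta_k\to0$. For $I=\{\infty\}$ take $p_k=k+1$, $\delta_k=1/2$. Next, choose powers $M_k$ of $25$ such that $M_1=K$ and
\begin{equation}\label{Mk}
M_{k+1}^{\delta_{k+1}}\ge B_k^k,\qquad\mbox{where } B_k=3^k(M_1\cdots M_k)^2,\quad B_0=1 .
\end{equation}
Define finite sets $D_k\subset\Z$, integers $N_k$ and times $\tau_k$ by
$$
\begin{array}{llll}
\mbox{case A:}\quad & D_k=\{d\ |\ |d|<M_k\},\quad & N_k=M_{k+1},\quad & \tau_k=M_{k+1}^{1-p_k};\\[1mm]
\mbox{case B:} & D_k=\{0,1\}, & N_k=25K, & \tau_k=M_k^{-p_k}.
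\end{array}
$$
In both cases $3K|D_k|\le N_k$, $N_k$ divides $M_{k+1}$, and $\tau_k\le25^{-k}$. Put $\beta_1=M_1$ and $\beta_{k+1}=3M_kN_k\beta_k$. Then
\begin{equation}\label{beta}
\beta_{k+1}=B_kM_{k+1}\ \mbox{ in case A},\qquad\beta_{k+1}\le CB_{k-1}M_k\ \mbox{ in case B}.
\end{equation}
All these numbers are fixed before the spatial scales $r_k$. The latter will be negative powers of $25$ with
\begin{equation}\label{rk0}
r_1\le1/(10K),\qquad r_{k+1}\le\ell_k:=r_k/M_k .
\end{equation}
Constants $C$ below do not depend on $k$ or on the scales.

\subsection{The maps and the field}

Let $e_k=(1,0)$ for odd $k$ and $e_k=(0,1)$ for even $k$. At level $k$ we use the coordinates
$$
y=\Lambda_k(\xi,\eta)=r_{k+1}\xi\,e_{k+1}+r_k\eta\,e_k .
$$
A \textit{$k$-segment} is a set $\{\xi={\rm const},\ i\le\eta<i+1\}$, $i\in\Z$. It is parallel to $e_k$ and has length $r_k$.

Number the pairs $(i\bmod K,\,d)$, $d\in D_k$, by distinct integers $j(i,d)\in[0,K|D_k|)$. Fix $F\in C_0^\infty(0,3)$ with $F'=1$ on $[1,2]$, and $\chi\in C_0^\infty(-3,3)$ with $\chi=1$ on $[-1,2]$. For integers $0\le i<1/r_k$ put
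$$
H_i(\xi,\eta)=\chi(\eta-i)\sum_{0\le l<1/r_{k+1}}\ \sum_{d\in D_k}\frac{d}{M_kN_k}\,F\bigl(N_k(\xi-l)-3j(i,d)\bigr).
$$
Terms with different $(l,j)$ are supported in disjoint intervals of $\xi$, because $3K|D_k|\le N_k$. Distinct terms with the same $(l,j)$ have indices $i$ differing by a multiple of $K$, so they are supported in disjoint intervals of $\eta$. Therefore $H=\sum H_i$ satisfies $|\nabla H|\le C$, and its first and second derivatives are bounded by $\Gamma_k=CN_k$. In case B they are even bounded by $C/M_k$. Let $g_k$ be the time-one map of $(-H_\eta,H_\xi)$, and put
$$
G_k=\Lambda_kg_k\Lambda_k^{-1},\qquad L_k=\prod_{1\le j<k}\Lip(G_j^{-1}).
$$
Thus $1=L_0=L_1\le L_2\le\cdots$. For $d\in D_k$ let $W_{k,d}$ be the set of points $y\in[0,1)^2$ at which
$$
3j(\lfloor\eta\rfloor,d)+1\le N_k(\xi-\lfloor\xi\rfloor)<3j(\lfloor\eta\rfloor,d)+2 .
$$
For fixed $k$ these sets are disjoint. Each is a union of $k$-segments, and also a union of cells of the grid $\ell_{k+1}\Z^2$. Each occupies the fraction $1/N_k$ of every $(k+1)$-segment in $[0,1)^2$.

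\begin{lemma}\label{lem3}
(a) $G_k(y)=y+d\ell_ke_k$ on $W_{k,d}$.

(b) $|G_k^{\pm1}(y)-y|\le Cr_k$.

(c) In case A, $G_k^{\pm1}$ is the identity outside a set of area at most $CM_k/M_{k+1}$.

(d) In case B, $L_k\,|G_k^{\pm1}(y)-y|\le C^k/M_k$.
\end{lemma}

\begin{proof}
A trajectory starting in $W_{k,d}$ with $\lfloor\eta\rfloor=i$ has $\dot\xi=0$, $\dot\eta=d/M_k$ as long as $i-1\le\eta\le i+2$, and hence up to time $1$. This gives (a). Part (b) follows from $|\nabla H|\le C$. The set $\Lambda_k(\supp H)$ has area at most $C|D_k|/N_k$, which gives (c). In case B we have $|g_k^{\pm1}-{\rm id}|+|Dg_k^{\pm1}-E|\le C/M_k$. Therefore
$$
|G_k^{\pm1}(y)-y|\le C\ell_k,\qquad\Lip(G_k^{-1})\le1+\frac{Cr_k}{M_kr_{k+1}}\le\frac{C'\ell_k}{r_{k+1}} .
$$
It remains to note that $\ell_k\prod_{j<k}(\ell_j/r_{j+1})=r_1/(M_1\cdots M_k)$.
\end{proof}

We now choose the scales successively, so small that (\ref{rk0}) holds and
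\begin{equation}\label{rk}
C_1\Gamma_k\,\Omega(Kr_k)\le\tau_k,\qquad6^k\beta_kL_{k-1}r_k\le\tau_k .
\end{equation}
This is possible because $L_{k-1}$ depends only on $r_1,\dots,r_{k-1}$.

Put $\lambda_k=2\sum_{j\ge k}3^{j-k}\tau_j$, so that $\lambda_k=2\tau_k+3\lambda_{k+1}$ and $\lambda_1<1$. We call $[0,\lambda_1]$ the \textit{block} of level $1$. Each block of level $k$ is divided into three closed blocks of level $k+1$, of length $\lambda_{k+1}$, separated by two open \textit{gaps} of level $k$, of length $\tau_k$. There are $3^{k-1}$ blocks and fewer than $3^k$ gaps of level $k$. The complement $\cC$ of all gaps in $[0,\lambda_1]$ is a closed null set.

By (\ref{rk}) and Proposition~\ref{pro3}, with the axes exchanged for odd $k$, we can define $b$ on the two gaps of each block of level $k$ so that its flow map is $G_k$ over the first gap and $G_k^{-1}$ over the second. Outside the gaps we set $b=0$. This field is admissible.

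Let $b^k$ be equal to $b$ on the gaps of levels less than $k$ and to zero elsewhere. It is smooth. Denote by $X^k_s$ its flow from time $0$ to time $s$. By descending induction on the level, the flow map of $b^k$ over any block is the identity. This has two consequences. First, for $s\notin\cC$ the map $X^k_s$ is the same for all large $k$, and we denote it by $X_s$. Second, if $s$ lies in a block of level $k$, then $X^k_s=G_{k-1}^{\epsilon_{k-1}}\circ\dots\circ G_1^{\epsilon_1}$, where the numbers $\epsilon_j\in\{0,1\}$ depend only on the block. For such $s$,
\begin{equation}\label{lip}
\Lip\bigl((X^k_s)^{-1}\bigr)\le L_k .
\end{equation}

\subsection{Proof of Theorem~\ref{th5}}

\begin{proof}[Proof of (i)]
Let $p\in I$, let $v\in L^p$ be a solution, and let $\varphi\in C_0^\infty(\R^2)$. The constants may now depend on $p,v,\varphi$. Put $\varphi^k(s,\cdot)=\varphi\circ(X^k_s)^{-1}$. The function $\Phi_k(s)=\int v\varphi^k\,dy$, $s\notin\cC$, extends to an absolutely continuous function with derivative $\int v\,(b-b^k)\cdot\nabla\varphi^k\,dy$. This derivative vanishes outside the gaps of levels $j\ge k$. On such a gap $J$, with left end $\alpha$, the function $\varphi^k$ does not depend on $s$, and $v$ is transported by a smooth flow. So the increment of $\Phi_k$ over $J$ is
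$$
\int v(\alpha)\,\Delta_J\,dy,\qquad\Delta_J=\varphi^k\circ G_j^{\pm1}-\varphi^k ,
$$
and the norms $\|v(s)\|_1$, $\|v(s)\|_p$ are constant on $\bar J$.

If $j>k$, then $|\Delta_J|\le CL_kr_j\le C6^{-j}\tau_j$ by (\ref{lip}), Lemma~\ref{lem3}(b) and (\ref{rk}). Since $\tau_j\|v(\alpha)\|_1=\|v\|_{L^1(J\times\R^2)}$, the absolute values of all these increments sum to at most $C6^{-k}\|v\|_{L^1}$.

If $j=k$, then $\|v(\alpha)\|_p\le\tau_k^{-1/p}\|v\|_{L^p}$. So these gaps contribute at most $C\vartheta_k$, where
$$
\vartheta_k=3^k\tau_k^{-1/p}\max_J\|\Delta_J\|_{p'} .
$$
By Lemma~\ref{lem3}(c),(d) and (\ref{lip}), the norm $\|\Delta_J\|_{p'}$ is at most $C(M_k/M_{k+1})^{1/p'}$ in case A and at most $C^k/M_k$ in case B. For $p=\infty$ we get $\vartheta_k\to0$ directly from (\ref{Mk}). For $p<\infty$ and large $k$, (\ref{pk}) and (\ref{Mk}) give
$$
\begin{array}{ll}
\vartheta_k^p\le C3^{kp}M_k^{p-1}M_{k+1}^{p_k-p}\le CB_k^{p-k}\quad&\mbox{in case A},\\[1mm]
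\vartheta_k^p\le C^{kp}M_k^{p_k-p}\le C^{kp}B_{k-1}^{1-k}&\mbox{in case B}.
\end{array}
$$
Again $\vartheta_k\to0$. Thus $\Phi_k(s)\to\int v_-\varphi\,dy$ for every $s\notin\cC$. Since $\varphi$ is arbitrary, $v(s)=v_-\circ X_s^{-1}$ for such $s$. The maps $X_s$ are area-preserving diffeomorphisms, and (i) follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Denote by $[f]_k$ the function obtained by averaging $f$ over each $k$-segment. We call $(f,f')$ a \textit{$k$-pair} if both functions vanish outside $[0,1)^2$, are constant on the half-open cells of the grid $\ell_k\Z^2$, and
$$
|f|,|f'|\le\beta_k,\qquad[f]_k=[f']_k .
$$
In case A we also require $f,f'\ge0$.

We claim that for each $k$-pair there are functions $f_d$, $d\in D_k$, constant on the same cells, such that
\begin{equation}\label{dec}
f=\sum_df_d,\qquad f'=\sum_df_d(\,\cdot-d\ell_ke_k),\qquad|f_d|\le3M_k\beta_k ,
\end{equation}
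and $f_d(y)=0$ unless $y$ and $y+d\ell_ke_k$ lie in the same $k$-segment of $[0,1)^2$. Indeed, on one $k$-segment the functions $f,f'$ take values $f(m),f'(m)$, $0\le m<M_k$, with the same sum $\Sigma$. In case A put
$$
f_d(m)=f(m)f'(m+d)/\Sigma\ge0 ,
$$
with the value $0$ if $\Sigma=0$ or $m+d\notin[0,M_k)$. In case B put
$$
f_1(m)=\sum_{l\le m}(f(l)-f'(l)),\qquad f_0=f-f_1,
$$
and observe that $f_1(M_k-1)=0$. This proves the claim. Define
$$
h=N_k\sum_df_d{\bf 1}_{W_{k,d}},\quad
h'=N_k\sum_df_d(\,\cdot-d\ell_ke_k){\bf 1}_{W_{k,d}},\quad
h''=N_kf'{\bf 1}_{W_{k,0}} .
$$
Since $W_{k,d}$ is a union of $k$-segments, Lemma~\ref{lem3}(a) gives
\begin{equation}\label{move}
h\circ G_k^{-1}=h',\qquad h''\circ G_k=h'' .
\end{equation}
Each $(k+1)$-segment lies in a single cell of $\ell_k\Z^2$. Therefore
$$
[h]_{k+1}=f=[f]_{k+1},\qquad[h']_{k+1}=[h'']_{k+1}=f'=[f']_{k+1}.
$$
Together with (\ref{dec}), this shows that $(f,h)$, $(h',h'')$ and $(h'',f')$ are $(k+1)$-pairs.

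Assign an arbitrary $1$-pair $(v_-,v_+)$ to the block $[0,\lambda_1]$. If a block of level $k$ carries the pair $(f,f')$, assign the above three pairs, in this order, to its three subblocks. On its first gap let $v$ be the function transported by $b$ from the initial value $h$, and on its second gap from the initial value $h''$. Put $v=v_-$ for $s<0$ and $v=v_+$ for $s>\lambda_1$. Now $v(s)$ is defined for all $s\notin\cC$. By (\ref{move}), the pair of each block consists of the limits of $v$ at its two ends, taken from outside the block.

Let $p\notin I$. On a gap of level $k$ we have $|v|\le\beta_{k+1}$, and $v(s)$ vanishes outside a set of area $|D_k|/N_k$. By (\ref{beta}), (\ref{pk}) and (\ref{Mk}), for large $k$ the integral of $|v|^p$ over all gaps of level $k$ is at most
$$
\begin{array}{ll}
2B_k^{p+1}M_{k+1}^{p-p_k}\le2B_k^{p+1-k}\quad&\mbox{in case A},\\[1mm]
CB_{k-1}^{p+1}M_k^{p-p_k}\le CB_{k-1}^{p+2-k}&\mbox{in case B}.
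\end{array}
$$
These bounds are summable. So $v\in L^p$ for all $p\notin I$, and in particular $v\in L^1$.

To verify the equation, let $\varphi\in C_0^\infty(\R^2)$ and $0<s\notin\cC$. For large $k$ the point $s$ lies in no block of level $k$, and
$$
\int(v(s)-v_-)\varphi\,dy-\int_0^s\!\!\int v\,b^k\cdot\nabla\varphi\,dyds'=\sum\int(f'-f)\varphi\,dy ,
$$
where the sum is taken over the pairs of the blocks of level $k$ to the left of $s$. Since $f'-f$ has zero mean on each $k$-segment, the sum is bounded by $3^k\beta_kr_k\|\nabla\varphi\|_\infty$. This tends to zero by (\ref{rk}). Letting $k\to\infty$, we see by dominated convergence that $v$ solves (\ref{planar}).

Finally, take $v_-={\bf 1}_{[0,1)^2}$. For the first solution let $v_+=v_-$. For the second let $v_+$ take the values $M_1,0,\dots,0$ on the consecutive cells of each $1$-segment in $[0,1)^2$.
\end{proof}

\begin{proof}[Proof of (iii)]
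Since $b$ is bounded and continuous, each integral curve $\gamma$ extends to $\R$. The function $s\mapsto(X^k_s)^{-1}\gamma(s)$ is Lipschitz, and its derivative vanishes a.e. outside the gaps of levels $j\ge k$. By (\ref{lip}), Lemma~\ref{lem3} and (\ref{rk}), its increment over such a gap is at most $C^k/M_k$ if $j=k$, and at most $C6^{-j}$ if $j>k$. A fixed $s\in\R$ belongs to none of these gaps when $k$ is large, and then
$$
|(X^k_s)^{-1}\gamma(s)-\gamma(0)|\le(3C)^k/M_k+C2^{-k}\mathop{\to}_{k\to\infty}0 .
$$
Thus the value of $\gamma$ at any one time determines $\gamma(0)$. In turn, $\gamma(s)=X_s\gamma(0)$ on the dense set $\R\setminus\cC$, so that $\gamma(0)$ determines $\gamma$.
\end{proof}

\section{Main result: the sufficiency}\label{sec6}

We turn the time $s$ into an angle. For $s\in\R/2\pi\Z$ and $|y|<6$, the formula
$$
x=\bigl(\sqrt{2(y_1+7)}\cos s,\ \sqrt{2(y_1+7)}\sin s,\ y_2\bigr)
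$$
defines volume-preserving coordinates on a solid torus in $\R^3$. Fix $\kappa\in C_0^\infty(\{|y|<6\})$ with $\kappa=1$ for $|y|\le5$. To an admissible field $b$ vanishing outside $[0,1]\times[-3,3]^2$ we associate the field
\begin{equation}\label{susp}
a=\kappa(y)\,\partial_s+b(s,y)\cdot\nabla_y ,
\end{equation}
extended by zero to $\R^3$. It is solenoidal and compactly supported. By Lemma~\ref{lem1} and the concavity of $\omega$, it has modulus of continuity $C\omega$.

\begin{lemma}\label{lem4}
If every solution $v\in L^p$ of (\ref{planar}) satisfies $\|v(s)\|_1\le\|v_-\|_1$ for a.e. $s$, then $p\in\cU_+(a)$.
\end{lemma}

\begin{proof}
Let $w\in L^p(\R^3)$ and $w+\div(aw)=0$. Then $w=0$ outside the support of $a$. For a.e. $y\notin[-3,3]^2$, the function $w(\cdot,y)$ is a periodic solution of $w+\kappa(y)w_s=0$, and so it vanishes too. Therefore $v=e^sw$ is a solution of (\ref{planar}). It does not depend on $s\in(1,2\pi)$, and the periodicity of $w$ gives $v_+=e^{2\pi}v_-$. The assumption now forces $v_-=0$, and then $w=0$. It remains to apply Proposition~\ref{pro2}.
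\end{proof}

In the other direction, let $v\in L^p$ be a solution of (\ref{planar}) with bounded $v_\pm$. Fix a nonzero $\zeta\in C_0^\infty(-1,0)$, $\zeta\ge0$, and put
\begin{equation}\label{lift}
u(t,x)=\zeta(s-t)v(s,y)\ \mbox{ for } t\le3,\qquad u(t)=T_{t-3}u(3)\ \mbox{ for } t>3 .
\end{equation}
In the first formula $s\in(-1,5)$, and $u=0$ at all other points. This is a g.s. in $L^p_{loc}(\bar\Pi)$ with the bounded data $\zeta(s)v_-(y)$. It equals $\zeta(s-t)v_+(y)$ for $2\le t\le3$, and it is nonnegative if $v$ is.

\begin{proposition}\label{pro4}
Let $I$ be a nonempty ray. There are compactly supported solenoidal fields $a^A_I$, $a^B_I$, $a^*$ on $\R^3$, with modulus of continuity $C\omega$, for which the four sets are as follows:
$$
\begin{array}{c|cccc}
&\cU_+&\cU_-&\cP_+&\cP_-\\ \hline
a^A_I&I&I&I&I\\
a^B_I&I&I&[1,\infty]&[1,\infty]\\
a^*&[1,\infty]&\emptyset&[1,\infty]&\emptyset
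\end{array}
$$
The integral curves of $a^B_I$ are unique.
\end{proposition}

\begin{proof}
If $I=[1,\infty]$, take $a^A_I=a^B_I=0$. Otherwise let $a^A_I,a^B_I$ be the fields (\ref{susp}) associated with the two cases of Theorem~\ref{th5}. Part (i) of that theorem and Lemma~\ref{lem4} give $I\subset\cU_+$. Part (i) also shows that $\|v(s)\|_1=\|v_+\|_1$ for a.e. $s$. So the lemma applies to the reversed field $-b(1-s,y)$, which corresponds to $-a$ under the reflection $s\mapsto1-s$. Thus $I\subset\cU_-$. Part (ii) and (\ref{lift}) give $\cU_+\subset I$ in both cases, and $\cP_+\subset I$ in case A. By (C1) and (C2), we obtain the first row of the table and the first two entries of the second.

By Theorem~\ref{th5}(iii), the integral curves of $a^B_I$ are locally unique where $|y|<5$. Elsewhere the field is smooth, so they are unique. The superposition principle \cite[Theorem~8.2.1]{AGS} states that, for a bounded field, a nonnegative solution of finite mass consists of the time marginals of a measure on integral curves. When the curves are unique, such a solution is determined by its data. Let $u$ be any nonnegative g.s., and let $\psi\in C_0^1$, $\psi\ge0$, equal $1$ near $\supp a^B_I$. Then $\psi u$ is a nonnegative g.s. of finite mass, while $(1-\psi)u$ does not depend on $t$. Hence $1\in\cP_+$, and in the same way $1\in\cP_-$.

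To construct $a^*$, take all the motions $c_m$ of Lemma~\ref{lem2} with $n_0=1$, dilated by a small factor $R$. By (\ref{sum}) they can be performed one after another, as an admissible field $b$, in a total time $s_*\le1$. This field is smooth for $s<s_*$ and vanishes for $s\ge s_*$. Any solution of (\ref{planar}) keeps its $L^1$ norm for $s<s_*$, and $v_+$ is the limit of $v(s)$ in $\D'$ as $s\to s_*$. Hence $\|v_+\|_1\le\|v_-\|_1$. By Lemma~\ref{lem4}, the associated field $a^*$ has $\cU_+=\cP_+=[1,\infty]$.

Now let $v_-={\rm sign}\,y_2$ on $[0,R]\times[-\varepsilon R,\varepsilon R]$ and $v_-=0$ elsewhere, and transport this function by $b$. By (\ref{snake}), after $m$ motions it consists of pieces with zero integral, each lying in a square of side $5^{-m}R$. Since $v$ and $b$ are bounded, it follows that $v(s)\to0$ in $\D'$ as $s\to s_*$. Extended by zero, $v$ is a bounded solution with $v_+=0$. For the corresponding g.s. (\ref{lift}) the integral $\int|u|\,dx$ is not constant, so that $\infty\notin\cR(a^*)$. By Theorem~\ref{crit}(ii) and (C1), $\cU_-=\cP_-=\emptyset$.
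\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $a=\sum a_i$ be a finite sum of bounded solenoidal fields with disjoint compact supports. Take cut-off functions $\psi_i\ge0$ with disjoint supports, equal to $1$ near $\supp a_i$. If $u$ is a g.s. for $a$ or for $a_i$, then $\psi_iu$ is a g.s. for both fields, with data $\psi_iu_0$. Outside the support of the field, a g.s. does not depend on $t$. Consequently, each of the four sets for $a$ is the intersection of the corresponding sets for the $a_i$.

Let $n=3$. In the following sums we translate the terms so that their supports are disjoint. By (C1) and (C2) there are four possibilities, in which $I\subset I'$ are nonempty rays:
\begin{itemize}
\item if $\cU_\pm=I$ and $\cP_\pm=I'$, take $a=a^B_I+a^A_{I'}$;
\item if $\cU_+=I$, $\cP_+=I'$ and $\cU_-=\cP_-=\emptyset$, take $a=a^B_I+a^A_{I'}+a^*$;
\item if $\cU_-=I$, $\cP_-=I'$ and $\cU_+=\cP_+=\emptyset$, take the opposite of the previous field;
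\item if all four sets are empty, take the sum of disjoint translates of $a^*$ and $-a^*$.
\end{itemize}
If $\cP_\pm=[1,\infty]$, then $a=a^B_I$, whose integral curves are unique.

For $n>3$ write $x=(x',x'')\in\R^3\times\R^{n-3}$ and take the field $(\psi(x'')a(x'),0)$, where $\psi\in C_0^\infty(\R^{n-3})$ is nonnegative and equals $1$ on a ball. By Fubini's theorem, for a.e. $x''$ the slice of a g.s. in $L^p_{loc}$ is a g.s. in $L^p_{loc}$ for the field $\psi(x'')a$. This field is zero or differs from $a$ by a rescaling of time. Conversely, a g.s. for $a$, multiplied by the indicator function of the ball, is a g.s. for the new field. So the four sets do not change, and the uniqueness of integral curves is preserved as well.

Finally, we multiply the field by a small positive constant to pass from the modulus $C\omega$ to $\omega$.
\end{proof}

\end{document}
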